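\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notations}
\newtheorem*{oftp}{Organization of this paper}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Gb}{\overline{G}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}

\title[Maximal tori of exceptional groups]{On the Hasse principle for maximal tori of exceptional groups}
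\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all simple groups of exceptional type over a number field for which oriented embeddings of maximal tori satisfy the Hasse principle. The principle fails if and only if the group is of type $E_7$ or ${}^{3}D_4$, has non-trivial Tits class, and is compact at no real place. In particular, it holds for all groups of type $E_6$ and ${}^{6}D_4$. The same classification governs rational points on regular semisimple conjugacy classes. The proof evaluates a reciprocity obstruction by means of fixed points of finite subgroups of affine Weyl groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intr}

Let $G$ be a simply connected, absolutely almost simple group over a number field $k$, with root system $R$ and Weyl group $W$. The absolute Galois group $\Gamma_k$ acts on the Dynkin diagram of $G$, which gives a homomorphism $\sigma\mapsto\sigma^{*}$ to $\Aut(R)$. A \emph{type} is a continuous homomorphism
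\begin{equation*}
\rho\colon\Gamma_k\rightarrow\Aut(R)\quad\text{such that}\quad\rho(\sigma)\in W\sigma^{*}\text{ for all }\sigma.
\end{equation*}
The Galois action on the roots of a maximal torus of $G$ defines a type up to conjugation by $W$. We say that the types obtained in this way \emph{occur} in $G$. The subject of this paper is the following question:
\begin{itemize}
\item[(H$_{G,\rho}$)] If $\rho$ occurs in $G$ over every completion $k_v$, does it occur in $G$ over $k$?
\end{itemize}
In the terminology of Lee (\cite{Lee}), this is the Hasse principle for oriented embeddings of twisted root data.

For classical groups, the question concerns embeddings of \'etale algebras with involution into central simple algebras with involution. Prasad and Rapinchuk proved local-global principles for embeddings of fields, and found counterexamples for \'etale algebras (\cite{PrRa}). Using a theorem of Borovoi (\cite{Bor}), Lee showed for arbitrary $G$ that the Brauer--Manin obstruction is the only obstruction (\cite{Lee}). Bayer-Fluckiger, Lee and Parimala then computed this obstruction for the classical groups (\cite{BLP}).

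Among the exceptional groups, $G_2$ is treated in \cite{BGL} and $F_4$ in \cite{FS}. See also \cite{Fio} for a description of the maximal tori in type $D_4$. The groups $G_2$, $F_4$ and $E_8$ have trivial center, and the obstruction vanishes for that reason. To our knowledge, it has not been decided which of the other exceptional groups satisfy the Hasse principle. We give the complete answer.

\subsection{Main theorems}

We call $G$ \emph{exceptional} if it is of type ${}^{3}D_4$, ${}^{6}D_4$, $E_6$ (inner or outer), $E_7$, $E_8$, $F_4$ or $G_2$. Let $Z$ be the center of $G$, and $t_G\in H^2(k,Z)$ its Tits class.

\begin{thm}[Theorem \ref{affm}]\label{mth1}
Let $G$ be exceptional and $\rho$ a type. Each of the following conditions implies that \textup{(H$_{G,\rho}$)} is affirmative:
\begin{enumerate}
\item $G$ is of type $E_6$ or ${}^{6}D_4$,
\item no pair of opposite roots $\{\pm\alpha\}$ is stable under $\rho(\Gamma_k)$,
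\item $t_G=0$, which is automatic in types $G_2$, $F_4$ and $E_8$,
\item $G(k_v)$ is compact for some real place $v$.
\end{enumerate}
\end{thm}

Every exceptional group not covered by (i), (iii) or (iv) violates the Hasse principle.

\begin{thm}[Theorem \ref{negt}]\label{mth2}
Let $G$ be of type $E_7$ or ${}^{3}D_4$. Assume that $t_G\neq0$ and that $G(k_v)$ is non-compact for every real place $v$. Then \textup{(H$_{G,\rho}$)} is negative for infinitely many types $\rho$ with pairwise distinct kernels.
\end{thm}

These results can be restated without reference to types.

\begin{cor}[Theorem \ref{conj}]\label{mcor}
For an exceptional group $G$, the following are equivalent:
\begin{enumerate}
\item some regular semisimple geometric conjugacy class of $G$, defined over $k$, has a $k_v$-point for every $v$ but has no $k$-point,
\item $G$ satisfies the assumptions of Theorem \ref{mth2}.
\end{enumerate}
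\end{cor}

\begin{rem}
\begin{enumerate}
\item The new cases of Theorem \ref{mth1} are (i) and (ii). The cases (iii) and (iv) follow quickly from the general theory, and are included to complete the classification.
\item The orientation matters only in type $D_4$. For the other exceptional root systems, $\Aut(R)$ is generated by $W$ and $-1$, so conjugacy under $W$ and under $\Aut(R)$ agree.
\end{enumerate}
\end{rem}

\subsection{A fixed point question}

Let $Q\subset P$ be the root lattice and the weight lattice. The group $Q\rtimes\Aut(R)$ acts on $P$ by affine transformations. Behind (H$_{G,\rho}$) lies the following question on a finite subgroup of it:
\begin{itemize}
\item[(F)] If each element fixes a point of $P$, does the whole subgroup fix a point of $P$?
\end{itemize}

The connection is as follows. Consider a lift of $\rho$ to $Q\rtimes\Aut(R)$ for which the decomposition group at every place $v$ fixes a weight $y_v$. Each $y_v$ defines a Tits algebra of $G$ over $k_v$. A type which occurs locally occurs globally if and only if the invariants of these algebras add up to zero for all such lifts (Theorem \ref{crit}). This is a form of the obstruction used in \cite{Lee}, which goes back to Langlands (\cite{Lan}) and Kottwitz (\cite{Kot}). We include a proof in the form that we need.

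If the lift has a global fixed point in $P$, the sum vanishes by the reciprocity law. Hence the main task is to study (F). We do so by moving a fixed point of the finite group to a vertex of an alcove. In type $E_6$, the question (F) is affirmative for $3$-groups, which suffices. In type $D_4$ we use the alcove of $F_4$. Up to conjugacy, a single Galois image can produce an obstruction, and it is compatible with ${}^{3}D_4$ but not with ${}^{6}D_4$. The negative examples in types ${}^{3}D_4$ and $E_7$ both come from the vertex which is half of a root. We realize them by Galois extensions with prescribed decomposition groups.

\begin{oftp}
Section \ref{prel} collects the facts on Galois cohomology that we use, and treats local fields. Section \ref{fixp} is devoted to (F). Theorems \ref{mth1} and \ref{mth2} are proved in Section \ref{glob}, and Corollary \ref{mcor} is deduced from them in Section \ref{cjcl}.
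\end{oftp}

\begin{nota}
\begin{itemize}
\item For a field $F$ of characteristic $0$, put $\Gamma_F:=\Gal(\overline F/F)$. For every place $v$ of $k$, we fix an embedding $\overline k\subset\overline{k_v}$. Localization at $v$ is indicated by a subscript.
\item Put $V:=P\otimes_{\Z}\Q$. The reflection in a root $\alpha$ is denoted by $s_\alpha$.
\item We write $M^{D}$ and $M^{\gamma}$ for the invariants of a group $D$ and of an element $\gamma$ in a module $M$.
\item The symmetric and alternating groups are denoted by $\mathfrak S_n$ and $\mathfrak A_n$.
\end{itemize}
\end{nota}

\section{Preliminaries}\label{prel}

\subsection{Types of maximal tori}

Let $G_0$ be the quasi-split inner form of $G$, and $(B_0,T_0)$ a Borel pair of $G_0$ over $k$, so that $P=X^{*}(T_0)$. Fix an inner twisting $\psi\colon G_{\overline k}\rightarrow G_{0,\overline k}$. It identifies the centers of the two groups, and $X^{*}(Z)=P/Q$. Put $\Gb_0:=G_0/Z$. We denote by $\xi\in H^1(k,\Gb_0)$ the class of $\sigma\mapsto\psi\circ\sigma(\psi)^{-1}$, and set
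\begin{equation*}
t=t_G:=\partial(\xi)\in H^2(k,Z).
\end{equation*}

Let $F$ be $k$ or one of its completions, $T$ a maximal torus of $G_F$, and $B\supset T$ a Borel subgroup over $\overline F$. After composing $\psi$ with an inner automorphism, it carries $(B,T)$ to $(B_0,T_0)$. The resulting isomorphism $X^{*}(T)\cong P$ depends only on $B$, and the Galois action on $X^{*}(T)$ becomes a type over $F$. Changing $B$ conjugates this type by an arbitrary element of $W$.

For a type $\rho$ over $F$, let $T_\rho$ be the torus with character group $P$, on which $\Gamma_F$ acts by $\rho$. Then $\Tb_\rho:=T_\rho/Z$ has character group $Q$. By a theorem of Gille and Raghunathan (\cite{Gil}, \cite{Rag}), every type occurs in the quasi-split group. We fix a corresponding embedding $T_\rho\subset G_{0,F}$.

\begin{lem}\label{twst}
The type $\rho$ occurs in $G_F$ if and only if $\xi_F$ lies in the image of $H^1(F,\Tb_\rho)\rightarrow H^1(F,\Gb_0)$.
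\end{lem}

\begin{proof}
If $\xi_F$ lies in the image, we can modify $\psi$ by an inner automorphism so that its cocycle takes values in $\Tb_\rho$. Then $\psi^{-1}$ is defined over $F$ on $T_\rho$, and $\psi^{-1}(T_\rho)$ has type $\rho$.

Conversely, suppose that $(B,T)$ gives the type $\rho$. Modify $\psi$ so that it carries $(B,T)$ to a Borel pair $(B',T_\rho)$ which gives $\rho$. Then $\psi|_T$ is defined over $F$. Hence the cocycle centralizes $T_\rho$, and so takes values in $\Tb_\rho$.
\end{proof}

\subsection{Galois cohomology}

We use the following standard results. Here $S$ is a torus over the field in question.

\begin{itemize}
\item[(C1)] For every place $v$, the cup product followed by $\inv_v$ is a perfect pairing $\langle\,,\,\rangle_v$ between $H^1(k_v,X^{*}(S))$ and $H^1(k_v,S)$. Moreover, a class in $H^2(k_v,S)$ is zero if every $k_v$-rational character of $S$ sends it to zero (\cite[Chapter I, \S2]{Mil}).
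\item[(C2)] The sum of these pairings gives an exact sequence (\cite[\S2]{Kot})
\begin{equation*}
H^1(k,S)\rightarrow\bigoplus_vH^1(k_v,S)\rightarrow\Hom(H^1(k,X^{*}(S)),\Q/\Z).
\end{equation*}
\item[(C3)] The map $H^1(k,S)\rightarrow\prod_{v\mid\infty}H^1(k_v,S)$ is surjective (\cite[Proposition 6.17]{PlRa}).
\item[(C4)] For finite $v$, the map $\partial\colon H^1(k_v,\Gb_0)\rightarrow H^2(k_v,Z)$ is injective. This follows by twisting from Kneser's theorem (\cite[Theorem 6.4]{PlRa}). In particular, $\xi_v$ is trivial for almost all $v$.
\item[(C5)] The map $H^1(k,\Gb_0)\rightarrow\prod_vH^1(k_v,\Gb_0)$ is injective (\cite[Theorem 6.22]{PlRa}).
\end{itemize}

Suppose that the class of $y\in P$ in $P/Q$ is fixed by $\Gamma_F$. Then $y$ is an $F$-rational character of $Z$, and we write $y(t_F)\in\Br(F)$ for the image of $t_F$.

\subsection{Types over local fields}

\begin{prop}\label{locl}
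Let $\rho$ be a type over $k_v$ with image $D$. Consider the following conditions:
\begin{enumerate}
\item $\rho$ occurs in $G_{k_v}$,
\item $t_v$ lies in the image of $\partial\colon H^1(k_v,\Tb_\rho)\rightarrow H^2(k_v,Z)$,
\item $y(t_v)=0$ for all $y\in P^{D}$.
\end{enumerate}
Then \textup{(i)}$\Rightarrow$\textup{(ii)}$\Leftrightarrow$\textup{(iii)}. If $v$ is finite, all three are equivalent.
\end{prop}

\begin{proof}
Lemma \ref{twst} gives (i)$\Rightarrow$(ii), and together with (C4) it gives the converse for finite $v$. The condition (ii) says that $t_v$ vanishes in $H^2(k_v,T_\rho)$. This is equivalent to (iii) by (C1).
\end{proof}

\begin{lem}\label{refl}
Assume that $R$ is $D_4$ or $E_7$, and that $\Gamma_{k_v}$ acts trivially on the Dynkin diagram. If $v$ is real, assume also that $G(k_v)$ is non-compact. Then, for any root $\alpha$, every type over $k_v$ with image $\{1,-s_\alpha\}$ occurs in $G_{k_v}$.
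\end{lem}

\begin{proof}
Note that $-1\in W$. Since $\alpha$ pairs to $1$ with some coroot, we have $P^{-s_\alpha}=\Z\alpha\subset Q$. Hence Proposition \ref{locl} settles the case where $v$ is finite.

Let $v$ be real. As $-1\in W$, the group $G_{k_v}$ is an inner form of the compact form, and so has a compact maximal torus $S$. Each root $\beta$ of $S$ gives a real subgroup $G_\beta$ of type $A_1$. One of them is split, since otherwise the Killing form would be negative definite. The product of $(\Ker\beta)^{\circ}$ and a split maximal torus of this $G_\beta$ is a maximal torus of $G_{k_v}$. Complex conjugation fixes one of its roots and acts by $-1$ on the orthogonal complement. The assertion follows because $W$ is transitive on $R$.
\end{proof}

\section{Fixed points of finite subgroups of affine Weyl groups}\label{fixp}

\subsection{Reduction to the vertices of an alcove}\label{vrtx}

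\begin{dfn}\label{admp}
Let $\Gamma$ be a subgroup of $\Aut(R)$ and $x\in V$. The pair $(\Gamma,x)$ is \emph{admissible} if every $\gamma\in\Gamma$ satisfies
\begin{equation*}
\gamma x-x\in Q\quad\text{and}\quad x\in P+V^{\gamma}.
\end{equation*}
\end{dfn}

The first condition says that the maps $y\mapsto x+\gamma(y-x)$ form a subgroup of $Q\rtimes\Aut(R)$. Under this action, a subgroup $D$ of $\Gamma$ fixes a point of $P$ if and only if $x\in P+V^{D}$. This is also equivalent to the vanishing in $H^1(D,P)$ of the cocycle
\begin{equation*}
c_x\colon\gamma\mapsto\gamma x-x.
\end{equation*}

For $R=E_6$ or $E_7$, put $W':=W$. For $R=D_4$, put $W':=\Aut(R)$, which is the Weyl group of $F_4$. Then $Q\rtimes W'$ is the affine Weyl group of type $E_6$, $E_7$ or $F_4$ respectively. A closed alcove is a fundamental domain for it. The stabilizer of a point of the closed alcove is generated by the reflections in the walls through that point (\cite[Chapters V and VI]{Bou}).

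Let $(\Gamma,x)$ be admissible with $\Gamma\subset W'$. After translating $x$ by $Q$ and conjugating the pair by $W'$, the point $x$ lies in the fundamental alcove. If $x'$ is a vertex of the facet of $x$, then $x-x'\in V^{\Gamma}$. The assertions below are unaffected by these operations and by the addition of elements of $V^{\Gamma}$. Hence \emph{we may assume that $x$ is a vertex of the fundamental alcove}.

In types $E_6$ and $E_7$, the vertices correspond to the nodes of the extended Dynkin diagram. If the node has mark $n$, the vertex has order $n$ in $V/P$. Its stabilizer is the Weyl group of the diagram obtained by deleting the node.

\subsection{Type $E_6$}

\begin{prop}\label{fxe6}
Let $R=E_6$ and let $(\Gamma,x)$ be admissible. Then $mx\in P+V^{\Gamma}$ for some integer $m$ prime to $3$.
\end{prop}

\begin{proof}
By restriction and corestriction, it suffices to prove that $c_x$ vanishes in $H^1(\Gamma,P)$ when $\Gamma$ is a $3$-group. Then $\Gamma\subset W$, and we may assume that $x$ is a vertex. If its mark is $1$ or $2$, the class of $c_x$ is killed by $2$, and hence is zero.

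Otherwise, $x$ corresponds to the central node. Its stabilizer is $\mathfrak S_3^{3}$, with one factor for each arm of the diagram. Thus $\Gamma$ is a subspace of $\mathfrak A_3^{3}\cong\F_3^{3}$. An element $\gamma$ with three non-zero coordinates has $V^{\gamma}=0$. It cannot belong to $\Gamma$, because $x\notin P$. An $\F_3$-vector space is not a union of three proper subspaces, so one coordinate vanishes on all of $\Gamma$.

Let $y$ be the vertex attached to the end node of the corresponding arm. Its mark is $1$, so $y\in P$. It lies on the walls attached to the other two arms, and therefore $x-y\in V^{\Gamma}$.
\end{proof}

\subsection{Type $D_4$}\label{typd}

Realize $R$ as $\{\pm e_i\pm e_j\}\subset\Q^4$ with its standard basis of simple roots, and put
\begin{equation*}
f_0:=e_1+e_2,\quad f_1:=e_1-e_2,\quad f_2:=e_3+e_4,\quad f_3:=e_3-e_4.
\end{equation*}
The diagram automorphisms fix the highest root $f_0$ and permute $f_1,f_2,f_3$. In the coordinates given by the basis $u_i:=f_i/2$, we have
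\begin{align*}
Q&=\{y\in\Z^4\mid y_0\equiv y_1\equiv y_2\equiv y_3\bmod2\},\\
P&=\{y\in\Z^4\mid y_0+y_1+y_2+y_3\equiv0\bmod2\}.
\end{align*}
Call an integral vector \emph{odd} if the sum of its coordinates is odd. Then $u_0\in P+V^{D}$ if and only if $D$ fixes an odd vector.

Let $\mathcal B$ be the group of signed permutations of $u_1,u_2,u_3$. It is the product of $\{\pm1\}$ and the rotation group $\mathcal O\cong\mathfrak S_4$ of the cube. The subgroup $\mathfrak A_4$ of $\mathcal O$ is $N\rtimes\langle c\rangle$, where $N$ consists of the even sign changes and $c$ is a cyclic permutation. We set
\begin{equation*}
\Delta:=\langle s_{f_0}\rangle\times\mathfrak A_4\subset\Aut(R).
\end{equation*}
This group stabilizes $\{\pm f_0\}$, and its image in $\Aut(R)/W\cong\mathfrak S_3$ has order $3$.

\begin{prop}\label{fxd4}
Let $R=D_4$ and let $(\Gamma,x)$ be admissible. Assume that the image of $\Gamma$ in $\Aut(R)/W$ has order $3$ or $6$. Then $3x\in P+V^{\Gamma}$, or $\Gamma$ is conjugate to $\Delta$ in $\Aut(R)$.
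\end{prop}

\begin{proof}
The vertices of the fundamental alcove of $F_4$ are
\begin{equation*}
0,\quad\frac{e_1+e_2}{2},\quad\frac{2e_1+e_2+e_3}{3},\quad\frac{3e_1+e_2+e_3+e_4}{4},\quad e_1.
\end{equation*}
The first and the third satisfy $3x\in Q$. Each of the last two lies on only one wall attached to a short root of $F_4$. The reflections in long roots belong to $W$, so the stabilizers of these two vertices have image of order $2$ in $\Aut(R)/W$. They are therefore excluded.

It remains to consider $x=u_0$. Then $\Gamma\subset\langle s_{f_0}\rangle\times\mathcal B$. We show that $\Gamma$ fixes an odd vector unless it is conjugate to $\Delta$. Let $H$ be the image of $\Gamma$ in $\mathcal B$. After conjugation by $\mathcal B$, we may assume $c\in H$. Call $h\in\mathcal B$ \emph{bad} if it fixes no odd vector in $\Z u_1+\Z u_2+\Z u_3$. The following elements are bad:
\begin{itemize}
\item $-g$, where $g\in\mathcal O$ has order $1$, $3$ or $4$, since it fixes no non-zero vector,
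\item the transpositions of $\mathcal O\cong\mathfrak S_4$, which are the half-turns about $u_i\pm u_j$.
\end{itemize}
If $h\in H$ is bad, admissibility shows that its only preimage in $\Gamma$ is $(1,h)$. Hence, if $H$ is generated by bad elements, then $\Gamma=\{1\}\times H$, which fixes $u_0$.

The image $\overline H$ of $H$ in $\mathcal O$ is $\mathfrak A_3$, $\mathfrak S_3$, $\mathfrak A_4$ or $\mathfrak S_4$.

\textbf{Case 1.~$-1\in H$. }
Here $H=\{\pm1\}\times\overline H$. Since $\overline H$ is generated by elements of order $3$ or by transpositions, $H$ is generated by bad elements.

\textbf{Case 2.~$-1\notin H$ and $H\not\subset\mathcal O$. }
Here $H=\{\operatorname{sgn}(g)g\mid g\in\overline H\}$, with $\overline H=\mathfrak S_3$ or $\mathfrak S_4$. In the first case, $H$ fixes the odd vector $u_1+u_2+u_3$. In the second case, $H$ is generated by the bad elements $-g$ with $g$ of order $4$.

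\textbf{Case 3.~$H\subset\mathcal O$. }
The groups $\mathfrak S_3$ and $\mathfrak S_4$ are generated by transpositions, and $\mathfrak A_3$ fixes $u_1+u_2+u_3$. Finally, $\mathfrak A_4$ has no subgroup of index $2$. So if $H=\mathfrak A_4$, then $\Gamma$ is either $\{1\}\times H$, which fixes $u_0$, or $\Delta$.
\end{proof}

\subsection{Type $E_7$}

\begin{prop}\label{fxe7}
Let $R=E_7$ and let $(\Gamma,x)$ be admissible. Then at least one of the following holds:
\begin{enumerate}
\item $3x\in P+V^{\Gamma}$,
\item $\Gamma$ stabilizes a pair of opposite roots,
\item $P^{D}\not\subset Q$ for every subgroup $D$ of $\Gamma$ with $x\in P+V^{D}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $x$ is a vertex. If its mark is $1$ or $3$, we have (i). The stabilizers of the other vertices are of type $D_6\times A_1$, $A_3\times A_3\times A_1$ or $A_7$. In the first two cases, the factor $A_1$ gives (ii).

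In the last case, let $Q'$ and $P'$ be the root lattice and the weight lattice of the subsystem $A_7$. Then $P'/Q'\cong\Z/8$, and each inclusion in
\begin{equation*}
Q'\subset Q\subset P\subset P'
\end{equation*}
has index $2$. We have $x\in P'\setminus P$. If $y\in P$ and $x-y\in V^{D}$, then $x-y$ generates $P'/Q\cong\Z/4$. Hence $2(x-y)\in P^{D}\setminus Q$, which proves (iii).
\end{proof}

\section{The Hasse principle for maximal tori}\label{glob}

\subsection{General theory}

Let $\rho$ be a type over $k$ which occurs in $G_{k_v}$ for every $v$. Put $\Gamma:=\rho(\Gamma_k)$ and $D_v:=\rho(\Gamma_{k_v})$, and consider the group
\begin{equation*}
X(\rho):=\{x\in V\mid\gamma x-x\in Q\text{ for all }\gamma\in\Gamma,\ \ x\in P+V^{D_v}\text{ for all }v\}.
\end{equation*}
By the Chebotarev density theorem, every cyclic subgroup of $\Gamma$ is conjugate to some $D_v$. Hence $(\Gamma,x)$ is admissible for every $x\in X(\rho)$.

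For $x\in X(\rho)$, choose $y_v\in P$ with $x-y_v\in V^{D_v}$. The class of $y_v$ in $P/Q$ is fixed by $D_v$, so we can define
\begin{equation*}
\beta(x):=\sum_v\inv_v(y_v(t_v))\in\Q/\Z.
\end{equation*}
The weight $y_v$ is unique modulo $P^{D_v}$. Thus $\beta$ is a well-defined homomorphism by Proposition \ref{locl}.

\begin{thm}\label{crit}
The type $\rho$ occurs in $G$ if and only if $\beta$ vanishes on $X(\rho)$.
\end{thm}

\begin{proof}
Write $T:=T_\rho$ and $\Tb:=\Tb_\rho$. Since $H^1(k,V)=0$, the map $x\mapsto c_x$ is a surjection from $X(\rho)$ onto
\begin{equation*}
A:=\Ker\Bigl(H^1(k,Q)\rightarrow\prod_vH^1(k_v,P)\Bigr).
\end{equation*}
The restriction of $c_x$ to $\Gamma_{k_v}$ is the coboundary $dy_v$. Let $\eta_v\in H^1(k_v,\Tb)$, and lift a cocycle representing it to a cochain $\widetilde\eta_v$ with values in $T$. The identity
\begin{equation*}
d(y_v\cup\widetilde\eta_v)=dy_v\cup\widetilde\eta_v+y_v\cup d\widetilde\eta_v
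\end{equation*}
gives $\langle c_x,\eta_v\rangle_v=-\inv_v(y_v(\partial\eta_v))$. Consequently, for $(\eta_v)_v\in\bigoplus_vH^1(k_v,\Tb)$ we have
\begin{equation}\label{pair}
\sum_v\langle c_x,\eta_v\rangle_v=-\beta(x)\quad\text{if }\partial\eta_v=t_v\text{ for all }v.
\end{equation}

If $\rho$ occurs in $G$, Lemma \ref{twst} provides $\eta\in H^1(k,\Tb)$ with $\partial\eta=t$. Then $\beta=0$ by \eqref{pair} and (C2).

Conversely, assume $\beta=0$. By Lemma \ref{twst}, there are classes $\eta_v\in H^1(k_v,\Tb)$, almost all zero, which map to $\xi_v$. By \eqref{pair}, the character $\sum_v\langle\,\cdot\,,\eta_v\rangle_v$ of the finite group $H^1(k,Q)$ vanishes on $A$. By (C1), the subgroup $A$ is the annihilator of the image of
\begin{equation*}
\bigoplus_vH^1(k_v,T)\rightarrow\bigoplus_vH^1(k_v,\Tb)\rightarrow\Hom(H^1(k,Q),\Q/\Z).
\end{equation*}
Hence our character lies in this image. Now (C2) yields $\eta'\in H^1(k,\Tb)$ such that $\eta'_v-\eta_v$ comes from $H^1(k_v,T)$ for every $v$. In particular, $\partial\eta'_v=t_v$ for every $v$.

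By (C3), we may add to $\eta'$ a class coming from $H^1(k,T)$ so that $\eta'_v=\eta_v$ at the archimedean places. This does not change $\partial\eta'$. The image of $\eta'$ in $H^1(k,\Gb_0)$ now agrees with $\xi$ at the archimedean places, and also at the finite places by (C4). It is equal to $\xi$ by (C5), and Lemma \ref{twst} completes the proof.
\end{proof}

\begin{lem}\label{vnsh}
Let $x\in X(\rho)$. If $mx\in P+V^{\Gamma}$ for an integer $m$ prime to $[P:Q]$, then $\beta(x)=0$.
\end{lem}

\begin{proof}
Take $y\in P$ with $mx-y\in V^{\Gamma}$. We can compute $\beta(mx)$ with $y_v=y$ for all $v$. It is then the sum of the local invariants of $y(t)\in\Br(k)$, which is zero. On the other hand, $\beta(x)$ is killed by $[P:Q]$.
\end{proof}

\subsection{Proof of the affirmative theorem}

\begin{thm}\label{affm}
Let $G$ be exceptional. Then \textup{(H$_{G,\rho}$)} is affirmative under each of the conditions \textup{(i)--(iv)} in Theorem \ref{mth1}. It is also affirmative if $G$ is of type ${}^{3}D_4$ and $\rho(\Gamma_k)$ is not conjugate to $\Delta$.
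\end{thm}

\begin{proof}
Assume that $\rho$ occurs in all $G_{k_v}$, and let $x\in X(\rho)$. By Theorem \ref{crit}, we have to show $\beta(x)=0$.

This is clear if $t=0$. If $G(k_v)$ is compact for a real place $v$, then $T_\rho$ is anisotropic over $k_v$, that is, $V^{D_v}=0$. Hence $x\in P$, and Lemma \ref{vnsh} applies. This proves the cases (iii) and (iv), and disposes of the types $G_2$, $F_4$ and $E_8$.

In type $E_6$, the assertion follows from Proposition \ref{fxe6} and Lemma \ref{vnsh}.

In types ${}^{3}D_4$ and ${}^{6}D_4$, it follows from Proposition \ref{fxd4} and Lemma \ref{vnsh} unless $\Gamma$ is conjugate to $\Delta$. In that case, $G$ is of type ${}^{3}D_4$ and $\Gamma$ stabilizes a pair of opposite roots. So neither (i) nor (ii) holds.

Finally, let $G$ be of type $E_7$ and assume (ii). Then the first or the third alternative of Proposition \ref{fxe7} holds. For the first, we use Lemma \ref{vnsh}. For the third, $P^{D_v}$ surjects onto $P/Q\cong\Z/2$ for every $v$. Hence every term of $\beta(x)$ vanishes by Proposition \ref{locl}.
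\end{proof}

\subsection{Construction of negative examples}

\begin{thm}\label{negt}
Let $G$ satisfy the assumptions of Theorem \ref{mth2}, and let $\Sigma$ be the finite set of places at which $\xi_v$ is non-trivial. For every finite place $w\notin\Sigma$, there is a type which is ramified at $w$ and occurs in $G_{k_v}$ for all $v$, but does not occur in $G$.
\end{thm}

A type is ramified at only finitely many places, so this implies Theorem \ref{mth2}.

We begin with two observations. First, every type occurs in $G_{k_v}$ for $v\notin\Sigma$, by Lemma \ref{twst}. Second, $Z$ is $\mu_2$ in type $E_7$. In type ${}^{3}D_4$, it is a direct factor of $\Res_{K/k}\mu_2$, where $K$ is the cyclic cubic extension cut out by $\sigma\mapsto\sigma^{*}$. Hence the Hasse principle for Brauer groups provides a place $v_1\in\Sigma$ with $t_{v_1}\neq0$.

\begin{proof}[Proof of Theorem \ref{negt} in type ${}^{3}D_4$]
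We use the notations of Section \ref{typd}, so that $\sigma^{*}\in\langle c\rangle$.

Every $v\in\Sigma$ splits in $K$. This is clear for real $v$. If $v$ is finite and does not split, then $(P/Q)^{\Gamma_{k_v}}=0$. Local duality gives $H^2(k_v,Z)=0$, and so $v\notin\Sigma$ by (C4).

For $i\in\{1,2,3\}$, let $h_i\in N$ be the non-trivial element fixing $u_i$. Then $s_{f_0}h_i=-s_{f_i}$. The weights $u_0-u_i$ represent the three non-zero classes of $P/Q$. For $v\in\Sigma$, the map $y\mapsto\inv_v(y(t_v))$ is a homomorphism from $P/Q$ to $\frac12\Z/\Z$, and it is non-zero for $v=v_1$. So we can choose indices $i(v)$ such that
\begin{equation}\label{chce}
\inv_v\bigl((u_0-u_{i(v)})(t_v)\bigr)=
\begin{cases}
1/2&\text{if }v=v_1,\\
0&\text{if }v\in\Sigma\setminus\{v_1\}.
\end{cases}
\end{equation}
For $v\in\Sigma$, we also choose a non-trivial character $\chi_v\colon\Gamma_{k_v}\rightarrow\Z/2$.

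Let $\Gamma_k$ act on $N$ through conjugation by $\sigma^{*}$. Then $N$ is a direct summand of $\F_2[\Gal(K/k)]$. By Shapiro's lemma and weak approximation in $K^{\times}$, the group $H^1(k,N)$ surjects onto any finite product of the groups $H^1(k_v,N)$. Take a cocycle $n$ which restricts to $\sigma\mapsto h_{i(v)}^{\chi_v(\sigma)}$ at each $v\in\Sigma$, and whose class is trivial at $w$. It defines a homomorphism
\begin{equation*}
\rho'\colon\Gamma_k\rightarrow\mathfrak A_4;\quad\sigma\mapsto n(\sigma)\sigma^{*}.
\end{equation*}
Let $\Sigma'$ be the set of places at which $\rho'(\Gamma_{k_v})$ is not cyclic. It is finite and disjoint from $\Sigma\cup\{w\}$. By weak approximation in $k^{\times}$, there is a character $\chi\colon\Gamma_k\rightarrow\Z/2$ which restricts to $\chi_v$ for $v\in\Sigma$, is ramified at $w$, and is trivial at the places of $\Sigma'$. Define a type by
\begin{equation*}
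\rho\colon\Gamma_k\rightarrow\Delta;\quad\sigma\mapsto s_{f_0}^{\chi(\sigma)}\rho'(\sigma).
\end{equation*}
It is ramified at $w$. For $v\in\Sigma$ we have $D_v=\{1,-s_{f_{i(v)}}\}$. Thus $\rho$ occurs in all $G_{k_v}$ by Lemma \ref{refl}.

We claim that $u_0\in X(\rho)$. Clearly $\gamma u_0-u_0\in\{0,-f_0\}$ for $\gamma\in\Delta$. If $v\in\Sigma'$, then $D_v$ fixes $u_0$. Otherwise $\rho'(\Gamma_{k_v})$ is cyclic, so $D_v$ fixes one of the odd vectors $u_1$, $u_2$, $u_3$, $u_1\pm u_2\pm u_3$. This proves the claim.

For $v\in\Sigma$, we may take $y_v=u_0-u_{i(v)}$. Hence $\beta(u_0)=1/2$ by \eqref{chce}, and Theorem \ref{crit} shows that $\rho$ does not occur in $G$.
\end{proof}

For type $E_7$, we need biquadratic extensions with cyclic decomposition groups.

\begin{lem}\label{biqd}
There are $a,b\in k^{\times}$ with the following properties:
\begin{enumerate}
\item at $v_1$, the element $a$ is a square and $b$ is not,
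\item at each $v\in\Sigma\setminus\{v_1\}$, the element $b$ is a square and $a$ is not,
\item $k(\sqrt a,\sqrt b)/k$ is ramified at $w$, and all its decomposition groups are cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\Sigma$ contains no complex place. By weak approximation, take $b$ as in (i) and (ii) which is a uniformizer at $w$. Let $\Sigma'$ be a finite set containing $\Sigma$, the places above $2$ and $\infty$, and the places at which $b$ is not a unit. Choose a non-square $a_v\in k_v^{\times}$ for $v\in\Sigma\setminus\{v_1\}$, and put $a_v:=1$ for all other $v$. Set
\begin{equation*}
U:=\prod_{v\in\Sigma'}(k_v^{\times})^2\times\prod_{v\notin\Sigma'}O_{k_v}^{\times}.
\end{equation*}
The quotient of the id\`ele group by $k^{\times}U$ is finite. By class field theory and the Chebotarev density theorem, the class of $(a_v^{-1})_v$ in it is represented by a uniformizer at some place $w'\notin\Sigma'$. Hence there is $a\in k^{\times}$ which lies in $a_v(k_v^{\times})^2$ for $v\in\Sigma'$, is a uniformizer at $w'$, and is a unit elsewhere. This gives (i) and (ii).

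At each $v\in\Sigma'$, one of $a$ and $b$ is a square. Outside $\Sigma'\cup\{w'\}$, both are units and the residue characteristic is odd. So for $v\neq w'$, the decomposition group is cyclic and the Hilbert symbol $(a,b)_v$ is trivial. The product formula gives $(a,b)_{w'}=1$. This means that $b$ is a square at $w'$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{negt} in type $E_7$]
We use the construction of $E_7$ from the Hamming code (\cite[Chapter 5]{CS}). There are seven orthogonal roots $f_i$, indexed by the points of the Fano plane, for which the lattices have the following description. Put $u_i:=f_i/2$. Then $P$ and $Q$ are contained in $\bigoplus_i\Z u_i$. For $y=\sum_iy_iu_i$ in this group, let $I(y):=\{i\mid y_i\text{ is odd}\}$. Then
\begin{itemize}
\item $y\in Q$ if and only if $I(y)$ is empty or the complement of a line,
\item $y\in P\setminus Q$ if and only if $I(y)$ is a line or the whole plane.
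\end{itemize}

Fix a point $o$ and two distinct lines $\ell,\ell'$ through it. Put
\begin{equation*}
g_0:=-s_{f_o},\quad g_1:=\prod_{i\in\ell}s_{f_i},\quad\lambda:=\sum_{i\in\ell}u_i,\quad\lambda':=\sum_{i\in\ell'}u_i.
\end{equation*}
Then $g_0$ and $g_1$ are commuting involutions in $W$, and $\lambda,\lambda'\in P\setminus Q$. The element $g_0g_1$ fixes $u_i$ exactly for $i\in\ell\setminus\{o\}$. Hence
\begin{equation}\label{fixe}
u_o\in V^{g_0},\quad u_o-\lambda'\in V^{g_1},\quad u_o-\lambda\in V^{g_0g_1}.
\end{equation}

Let $\chi_a,\chi_b\colon\Gamma_k\rightarrow\Z/2$ be the quadratic characters attached to the elements of Lemma \ref{biqd}. Define a type, ramified at $w$, by
\begin{equation*}
\rho(\sigma):=g_0^{\chi_a(\sigma)}g_1^{\chi_b(\sigma)}.
\end{equation*}

We check that $\rho$ occurs at the places of $\Sigma$. For $v\neq v_1$, we have $D_v=\langle g_0\rangle$, and Lemma \ref{refl} applies. At $v_1$, we have $D_{v_1}=\langle g_1\rangle$. Every line meets $\ell$, so $P^{g_1}\subset Q$. If $v_1$ is finite, Proposition \ref{locl} shows that $\rho$ occurs there.

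Suppose that $v_1$ is real. The same proposition gives $\eta\in H^1(\R,\Tb_\rho)$ with $\partial\eta=t_{v_1}\neq0$. The twist of $G_0$ by $\eta$ contains the isotropic torus $T_\rho$, so it is non-compact. There are four real forms of $E_7$. Exactly two have non-trivial Tits class, that is, a quaternionic $56$-dimensional representation: the compact form and the form of real rank $4$ (\cite{Tit}). Hence the twist is isomorphic to $G_{k_{v_1}}$. Since $E_7$ has no outer automorphism, $\eta$ maps to $\xi_{v_1}$, and $\rho$ occurs at $v_1$.

Finally, $\gamma u_o-u_o\in\{0,-f_o\}$ for all $\gamma\in\Gamma$. All the groups $D_v$ are cyclic, so \eqref{fixe} implies $u_o\in X(\rho)$. We may take $y_{v_1}=\lambda'$, and $y_v=0$ for $v\in\Sigma\setminus\{v_1\}$. Therefore $\beta(u_o)=1/2$, and $\rho$ does not occur in $G$ by Theorem \ref{crit}.
\end{proof}

\begin{rem}
Let $G$ be a group of type $E_7$ over $\Q$ which is split over $\R$, and whose Tits class is the quaternion algebra of discriminant $6$. Then $\Sigma=\{2,3\}$. The construction applies with $v_1=3$, $w=17$, $a=13$ and $b=17$. The resulting torus splits over $\Q(\sqrt{13},\sqrt{17})$.
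\end{rem}

\section{Rational points on conjugacy classes}\label{cjcl}

Let $C$ be a regular semisimple conjugacy class of $G_{\overline k}$ which is defined over $k$. Choose $s\in T_0(\overline k)\cap\psi(C)$. Since $G_0$ is simply connected, the centralizer of $s$ is connected by Steinberg's theorem. Hence the stabilizer of $s$ in $W$ is trivial. For each $\sigma\in\Gamma_k$, there is thus a unique $w_\sigma\in W$ with $w_\sigma(\sigma(s))=s$. Then
\begin{equation*}
\rho_C\colon\sigma\mapsto w_\sigma\sigma^{*}
\end{equation*}
is a type. Over $k$ and over each completion, it is the only type $\rho$ for which $s$ is a rational point of $T_\rho$.

\begin{lem}\label{clty}
\begin{enumerate}
\item Let $F$ be $k$ or one of its completions. Then $C(F)\neq\emptyset$ if and only if $\rho_C$ occurs in $G_F$.
\item Every type over $k$ is of the form $\rho_C$, for some $C$ and some choice of $s$.
\end{enumerate}
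\end{lem}

\begin{proof}
(i): Let $g\in C(F)$, and let $T$ be its centralizer. For a suitable Borel subgroup containing $T$, the isomorphism $T\cong T_0$ over $\overline F$ sends $g$ to $s$. The resulting type is $\rho_C$ by the uniqueness above. Conversely, if $T$ has type $\rho_C$, then the preimage of $s$ in $T$ belongs to $C(F)$.

(ii): The group $T_\rho(k)$ is Zariski dense in $T_\rho$, so it contains a regular element $s$. Regard $s$ as a point of $T_0(\overline k)$. The conjugacy class of $\psi^{-1}(s)$ is defined over $k$, and gives the type $\rho$.
\end{proof}

\begin{thm}\label{conj}
Let $G$ be exceptional. Some regular semisimple conjugacy class of $G$ defined over $k$ violates the Hasse principle if and only if $G$ is of type $E_7$ or ${}^{3}D_4$, $t_G\neq0$, and $G(k_v)$ is non-compact for every real place $v$.
\end{thm}

\begin{proof}
By Lemma \ref{clty}, such a class exists if and only if (H$_{G,\rho}$) is negative for some $\rho$. Now apply Theorems \ref{affm} and \ref{negt}.
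\end{proof}

\end{document}
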